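\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\val}{val}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\title{A short proof of Ramadas's theorem on pullbacks of $\kappa$ classes on $\Mbar_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10 (primary), 14C15, 20C30}

\begin{abstract}
Ramadas described the span of the pullbacks of $\kappa_d$ to $\Mbar_{0,n}$ under forgetful maps. She found a basis permuted by $S_n$, identified the annihilator, and obtained exact sequences relating $n$ to $n+1$. We give a short proof of all of these statements, with no induction on $n$. A unitriangular intersection matrix gives the dimension and the annihilator, and one inclusion--exclusion identity among the pullbacks gives the basis.
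\end{abstract}
\maketitle

\section{Introduction}

The $\kappa$ classes on moduli spaces of curves go back to Mumford \cite{Mumford}; for pointed curves we use the version of Arbarello and Cornalba \cite{AC}. In genus zero, each subset $T\subseteq\{1,\ldots,n\}$ of size at least three gives a class $\kappa_d^T:=\pi_T^*(\kappa_d)$ on $\Mbar_{0,n}$, where $\pi_T:\Mbar_{0,n}\to\Mbar_{0,T}$ forgets the marks outside $T$. The symmetric group $S_n$ permutes these classes. Let $\cK^d_n\subseteq A^d(\Mbar_{0,n},\Q)$ be their span.

This note gives a new proof of the main theorem of Ramadas \cite{Ramadas}, stated in full as Theorem \ref{thm:Main}. Theorems A--D below are hers, and we keep her lettering. Throughout, $n\ge4$ and $1\le d\le n-3$.

\smallskip

\noindent\textbf{Theorem A.} (Theorem \ref{thm:Main}\ref{it:basis}.) \textit{The classes $\kappa_d^T$ with $\abs{T}\in\{d+3,d+5,d+7,\ldots\}$ form a basis of $\cK^d_n$.}

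\subsection{Which Chow groups of $\Mbar_{0,n}$ are permutation representations?}
It is expected that every $A^d(\Mbar_{0,n},\Q)$ has a basis permuted by $S_n$; see the survey in \cite{ChoiKiem}. This was proved for $d=1$ by Farkas and Gibney \cite{FG}, for $d=2$ by Ramadas and Silversmith \cite{RS}, and for $d=3$ by Choi, Kiem and Lee \cite{CKL}. Theorem C below shows that $\cK^1_n$ contains every divisor class, so Theorem A gives another answer for $d=1$:

\smallskip

\noindent\textbf{Theorem B.} \textit{The classes $\kappa_1^T$ with $\abs{T}\in\{4,6,8,\ldots\}$ form a basis of $A^1(\Mbar_{0,n},\Q)$.}

\subsection{The dual statements and the method of proof}
Let $\cV_{d,n}\subseteq A_d(\Mbar_{0,n},\Q)$ be spanned by the $d$-dimensional boundary strata whose trees have more than one non-trivalent vertex, and put $\cQ_{d,n}:=A_d(\Mbar_{0,n},\Q)/\cV_{d,n}$. This quotient arose in Ramadas's work on the dynamics of Hurwitz correspondences \cite{RamadasHurwitz}, and she first computed it as an $S_n$-representation in her thesis \cite{RamadasThesis}.

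\smallskip

\noindent\textbf{Theorem C.} (Theorem \ref{thm:Main}\ref{it:perp},\ref{it:perfect}.) \textit{Under the intersection pairing, $\cK^d_n$ and $\cV_{d,n}$ are each other's annihilators. Hence $\cK^d_n$ and $\cQ_{d,n}$ are dual.}

\smallskip

\noindent\textbf{Theorem D.} (Theorem \ref{thm:Main}\ref{it:sequences}.) \textit{The forgetful map $\pi:\Mbar_{0,n+1}\to\Mbar_{0,n}$ induces mutually dual exact sequences}
\begin{align}
&0\to\cQ_{d,n}\xrightarrow{\pi^*}\cQ_{d+1,n+1}\xrightarrow{\pi_*}\cQ_{d+1,n}\to0,\label{eq:seqQ}\\
&0\to\cK^{d+1}_{n}\xrightarrow{\pi^*}\cK^{d+1}_{n+1}\xrightarrow{\pi_*}\cK^d_{n}\to0.\label{eq:seqK}
\end{align}

The only earlier proof of these theorems that we know is the one in \cite{Ramadas}. It presents $\cQ_{d,n}$ using the Kontsevich--Manin description \cite{KM} of all relations among strata. It then runs four successive inductions on $n$, each by a diagram chase, passing through the auxiliary cases $d=-1$ and $d=0$. It also takes the Picard number of $\Mbar_{0,n}$ as an input.

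Our proof needs neither the presentation, nor these inductions, nor the Picard number. It has three steps, each with $d$ and $n$ fixed.
\begin{enumerate}[label=(\alph*)]
\item One stratum for each $S\subseteq\{1,\ldots,n-1\}$ with $\abs{S}\ge d+2$ suffices to span $\cQ_{d,n}$.
\item The differences $\kappa_d^{S\cup\{n\}}-\kappa_d^S$ pair unitriangularly with these strata. This gives Theorem C and the dimension of $\cK^d_n$.
\item The identity $\sum_{U\subseteq T}(-1)^{\abs{U}}\kappa_d^U=(-1)^{d+3}\kappa_d^T$ eliminates every $\kappa_d^T$ of the wrong parity. The number of nonzero classes that remain equals the dimension, which gives Theorem A.
\end{enumerate}
Theorem D is then read off from the bases.

Steps (a) and (b) have precedents. By the comparison formula for $\kappa$ classes \cite[Section 1]{AC}, the difference in (b) is the $d$-th power of the divisor class $\pi_{S\cup\{n\}}^*\psi_n$, although we will not need this. Pullbacks of $\psi$ classes were used to build bases of $H^*(\Mbar_{0,n})$ by Singh \cite{Singh} and by Etingof, Henriques, Kamnitzer and Rains \cite{EHKR}; see also \cite{BELL}. Larson \cite{Larson} obtains bases of Chow rings of matroids by the same general plan, a straightening law followed by a triangular pairing. The identity in (c), which we have not seen elsewhere, is used in the way the Dehn--Sommerville equations are used to eliminate every other face number of a simplicial polytope.

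The definitions and the three lemmas of Section \ref{sec:cycles} are taken from \cite{Ramadas}. We prove those lemmas from standard facts, so nothing below depends on that paper. The new argument is in Section \ref{sec:main}.

\subsection*{Notation and conventions}
We work over $\mathbb{C}$ and write $[n]=\{1,\ldots,n\}$, $\cA_{d,n}=A_d(\Mbar_{0,n},\Q)$ and $\cA^d_n=A^d(\Mbar_{0,n},\Q)$. The symbol $\perp$ refers to the intersection pairing. Parts of set partitions are nonempty. We put $\kappa_d^T=0$ if $\abs{T}<3$. Since $\dim\Mbar_{0,T}=\abs{T}-3$, we then have $\kappa_d^T=0$ whenever $\abs{T}<d+3$. If $d=n-3$, the spaces $\cQ_{d+1,n}$ and $\cK^{d+1}_n$ are zero.

\section{Boundary strata and $\kappa$ classes on $\Mbar_{0,n}$}\label{sec:cycles}

Each stable tree $\sigma$ with legs marked by $[n]$ determines a closed stratum $X_\sigma\cong\prod_v\Mbar_{0,\val(v)}$, of dimension $\sum_v(\val(v)-3)$. Here $v$ runs over the vertices, and we allow the tree with one vertex. The branches of $\sigma$ at $v$ divide the marks into a set partition $\Pi(\sigma,v)$ of $[n]$ with $\val(v)$ parts, and these parts label the special points of the factor $\Mbar_{0,\val(v)}$. We use the following standard facts.

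\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Keel} \cite{Keel} The classes of $d$-dimensional strata span $\cA_{d,n}$, and the pairing $\cA_{d,n}\times\cA^d_n\to\Q$ is perfect. Any two points of $\Mbar_{0,m}$ are rationally equivalent.
\item\label{F:relation} \cite{Keel} For distinct marks $a,b,c,e$, the class of the sum of all boundary divisors of $\Mbar_{0,m}$ that separate $\{a,b\}$ from $\{c,e\}$ is symmetric in $a,b,c,e$.
\item\label{F:forget} \cite{Knudsen} Let $\abs{T}\ge3$, and let $t_v$ be the number of parts of $\Pi(\sigma,v)$ that meet $T$. Then $\pi_T$ maps $X_\sigma$ onto a stratum $\prod_{t_v\ge3}\Mbar_{0,t_v}$ of $\Mbar_{0,T}$. It drops the factors with $t_v<3$, and on the other factors it forgets the points whose parts miss $T$. Moreover $\pi:\Mbar_{0,n+1}\to\Mbar_{0,n}$ is the universal curve, so $\pi^*[X_\sigma]=\sum_v[X_{\sigma_v}]$, where $\sigma_v$ is $\sigma$ with a leg $n+1$ attached at $v$.
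\item\label{F:kappa} \cite[Section 1]{AC} On $\Mbar_{0,m}$, the class $\kappa_d$ is defined as the pushforward of $\psi_{m+1}^{d+1}$ from $\Mbar_{0,m+1}$. Its restriction to a stratum is the sum of the pullbacks of $\kappa_d$ from the factors. On $\Mbar_{0,d+3}$ it has degree $\int_{\Mbar_{0,d+4}}\psi_{d+4}^{d+1}=1$ \cite{Witten}.
\end{enumerate}

\begin{Def}
A tree, or its stratum, is of \emph{Type I} if exactly one vertex $v$ is non-trivalent, and of \emph{Type II} if more than one is. In the first case we write $\Pi(\sigma)$ for $\Pi(\sigma,v)$.
\end{Def}

Thus $\cV_{d,n}$ is spanned by the $d$-dimensional Type II strata; in particular $\cV_{1,n}=0$. Let $\Pi$ be a partition of $[n]$ with $d+3$ parts. A Type I tree with $\Pi(\sigma)=\Pi$ amounts to a choice of rooted trivalent tree on each part of size at least two. Its stratum has the form $\Mbar_{0,d+3}\times\{\text{point}\}$ inside the fixed stratum
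\[
\Mbar_{0,d+3}\times\prod_{P\in\Pi,\ \abs{P}\ge2}\Mbar_{0,\abs{P}+1}.
\]
By \ref{F:Keel}, its class depends only on $\Pi$. We write $[\Pi]$ for the image of this class in $\cQ_{d,n}$. Again by \ref{F:Keel}, the elements $[\Pi]$ span $\cQ_{d,n}$.

\begin{lem}\label{lem:fourterm}
Let $A,B,C,N$ be four of the parts of a partition of $[n]$ with $d+4$ parts. Then in $\cQ_{d,n}$,
\[
[A\cup B,\,C,\,N]+[A,\,B,\,C\cup N]=[A,\,B\cup C,\,N]+[B,\,C,\,A\cup N],
\]
where the other $d$ parts, common to all four terms, are omitted from the notation.
\end{lem}

\begin{proof}
Take a Type I stratum $X\cong\Mbar_{0,d+4}$ with the given partition. A boundary divisor of $X$ divides the $d+4\ge5$ parts into two groups. As a stratum of $\Mbar_{0,n}$ it is of Type II, unless one group has just two parts; then it is of Type I, and its partition is obtained by merging those two. So the divisors separating $\{A,B\}$ from $\{C,N\}$ sum to the left side in $\cQ_{d,n}$, and those separating $\{B,C\}$ from $\{A,N\}$ sum to the right side. Now apply \ref{F:relation}.
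\end{proof}

\subsection{Intersecting $\kappa$ classes with strata}

\begin{Def}
Put $\langle\Pi,T\rangle=1$ if the set $T$ meets every part of the partition $\Pi$, and $\langle\Pi,T\rangle=0$ otherwise.
\end{Def}

\begin{lem}\label{lem:pairing}
Let $X_\sigma$ be a $d$-dimensional stratum and let $T\subseteq[n]$. Then $[X_\sigma]\cdot\kappa_d^T$ equals $\langle\Pi(\sigma),T\rangle$ if $\sigma$ is of Type I, and $0$ if $\sigma$ is of Type II. In particular $\cK^d_n\subseteq\cV_{d,n}^\perp$.
\end{lem}

\begin{proof}
This is clear if $\abs{T}<3$. Otherwise, by \ref{F:forget} and \ref{F:kappa}, the restriction of $\kappa_d^T$ to $X_\sigma$ is the sum, over the vertices with $t_v\ge3$, of the pullbacks of $\kappa_d$ along $X_\sigma\to\Mbar_{0,t_v}$. The term at $v$ vanishes unless $t_v\ge d+3$. Since $t_v\le\val(v)$ and $\sum_w(\val(w)-3)=d$, this inequality holds exactly when $v$ is the only non-trivalent vertex and $T$ meets every part of $\Pi(\sigma,v)$. In that case $X_\sigma\to\Mbar_{0,d+3}$ is an isomorphism and the term has degree $1$.
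\end{proof}

\subsection{Forgetting one mark}

\begin{lem}\label{lem:pushpull}
For $T\subseteq[n]$, the map $\pi:\Mbar_{0,n+1}\to\Mbar_{0,n}$ satisfies
\[
\pi^*\kappa_{d+1}^T=\kappa_{d+1}^T,\qquad \pi_*\kappa_{d+1}^T=0,\qquad \pi_*\kappa_{d+1}^{T\cup\{n+1\}}=\kappa_d^T.
\]
\end{lem}

\begin{proof}
The first formula holds because forgetful maps compose, and the second follows because $\pi_*\pi^*=0$. For the third, by \ref{F:Keel} it is enough to pair both sides with a $d$-dimensional stratum $X_\sigma$. By the projection formula and \ref{F:forget}, the left side gives $\sum_v[X_{\sigma_v}]\cdot\kappa_{d+1}^{T\cup\{n+1\}}$. As $d\ge1$, the tree $\sigma_v$ is of Type II unless $v$ is the only non-trivalent vertex of $\sigma$, and then $\Pi(\sigma_v)=\Pi(\sigma)\cup\{\{n+1\}\}$. By Lemma \ref{lem:pairing}, the sum equals $[X_\sigma]\cdot\kappa_d^T$.
\end{proof}

\section{The main theorem and its proof}\label{sec:main}

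\subsection{Two index sets}

\begin{Def}
Let
\begin{align*}
\bK^d_n&:=\{T\subseteq[n] : \abs{T}\ge d+3,\ \abs{T}\equiv d+3 \bmod 2\},\\
\bS^d_n&:=\{S\subseteq[n-1] : \abs{S}\ge d+2\}.
\end{align*}
For $S\in\bS^d_n$, let $S^\circ$ consist of the $d+1$ smallest elements of $S$. Let $\Pi_S$ be the partition of $[n]$ whose $d+3$ parts are the singletons of $S^\circ$, the set $S\setminus S^\circ$, and the set $[n]\setminus S$.
\end{Def}

For each $S\in\bS^d_n$, exactly one of $S$ and $S\cup\{n\}$ lies in $\bK^d_n$. Hence $T\mapsto T\setminus\{n\}$ is a bijection $\bK^d_n\to\bS^d_n$, and
\begin{equation}\label{eq:count}
\abs{\bK^d_n}=\abs{\bS^d_n}.
\end{equation}

\subsection{Three lemmas}

\begin{lem}\label{lem:span}
The elements $[\Pi_S]$, for $S\in\bS^d_n$, span $\cQ_{d,n}$.
\end{lem}

\begin{proof}
Let $\Pi$ be a partition of $[n]$ with $d+3$ parts. Let $N$ be the part containing $n$, let $S=[n]\setminus N\in\bS^d_n$, and let $r$ be the number of $s\in S^\circ$ with $\{s\}\notin\Pi$. We show that $[\Pi]$ lies in the span by lexicographic induction on $(\abs{S},r)$.

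If $r=0$, then $\Pi=\Pi_S$. Otherwise some part of $\Pi$ has the form $A\sqcup B$, with $A=\{s\}\subseteq S^\circ$ and $B\ne\emptyset$. Since $S$ is a union of $d+2$ parts and $\abs{S^\circ}=d+1$, some part $C\subseteq S$ misses $S^\circ$. Lemma \ref{lem:fourterm} gives
\[
[\Pi]=[A,\,B\cup C,\,N]+[B,\,C,\,A\cup N]-[A,\,B,\,C\cup N].
\]
The first term on the right has the same $S$ and smaller $r$. The other two have smaller $\abs{S}$.
\end{proof}

\begin{lem}\label{lem:triangular}
The space $\cK^d_n$ equals $\cV_{d,n}^\perp$ and has dimension $\abs{\bS^d_n}$.
\end{lem}

\begin{proof}
For $S\in\bS^d_n$, put $\theta_S:=\kappa_d^{S\cup\{n\}}-\kappa_d^S\in\cK^d_n$. By Lemma \ref{lem:pairing}, $[\Pi]\cdot\theta_S$ is $1$ if $S$ misses the part of $\Pi$ containing $n$ and meets all the other parts, and is $0$ otherwise. Therefore
\[
[\Pi_S]\cdot\theta_S=1,\qquad\text{and}\qquad[\Pi_{S'}]\cdot\theta_S=0\quad\text{unless }S\subseteq S'.
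\]
When $\bS^d_n$ is ordered by size, this matrix is unitriangular, so the $\theta_S$ are linearly independent. With Lemmas \ref{lem:pairing} and \ref{lem:span}, this gives
\[
\abs{\bS^d_n}\le\dim\cK^d_n\le\dim\cV_{d,n}^\perp=\dim\cQ_{d,n}\le\abs{\bS^d_n},
\]
and equality holds throughout.
\end{proof}

\begin{lem}\label{lem:parity}
For every $T\subseteq[n]$,
\begin{equation}\label{eq:alternating}
\sum_{U\subseteq T}(-1)^{\abs{U}}\kappa_d^U=(-1)^{d+3}\kappa_d^T.
\end{equation}
Consequently the classes $\kappa_d^T$ with $T\in\bK^d_n$ span $\cK^d_n$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:alternating} lie in $\cV_{d,n}^\perp$, so it suffices to pair them with each $[\Pi]$. To choose $U\subseteq T$ meeting every part of $\Pi$ is to choose a nonempty subset of $P\cap T$ for each $P\in\Pi$. Hence
\[
\sum_{U\subseteq T}(-1)^{\abs{U}}\langle\Pi,U\rangle
=\prod_{P\in\Pi}\ \sum_{\emptyset\ne W\subseteq P\cap T}(-1)^{\abs{W}}
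=(-1)^{d+3}\langle\Pi,T\rangle,
\]
because the inner sum is $-1$ if $P$ meets $T$, and $0$ if not. This proves \eqref{eq:alternating}.

If $\abs{T}\not\equiv d+3\bmod 2$, moving the term $U=T$ to the other side gives
\[
2\kappa_d^T=\sum_{U\subsetneq T}(-1)^{\abs{U}+d+3}\kappa_d^U.
\]
Also $\kappa_d^T=0$ if $\abs{T}<d+3$. So every $\kappa_d^T$ with $T\notin\bK^d_n$ is a combination of classes indexed by smaller sets, and the last claim follows by induction on $\abs{T}$.
\end{proof}

\subsection{Theorem \ref{thm:Main} and the conclusion of the proof}

\begin{thm}[Ramadas \cite{Ramadas}]\label{thm:Main}
Let $n\ge4$ and $1\le d\le n-3$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:perp} The annihilator $\cV_{d,n}^\perp$ is exactly $\cK^d_n$.
\item\label{it:perfect} Intersection induces a perfect pairing between $\cQ_{d,n}$ and $\cK^d_n$.
\item\label{it:basis} The classes $\kappa_d^T$, for $T\in\bK^d_n$, form a basis of $\cK^d_n$ that is permuted by $S_n$.
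\item\label{it:rep} As representations of $S_n$, both $\cK^d_n$ and $\cQ_{d,n}$ are isomorphic to the permutation representation on $\bK^d_n$.
\item\label{it:sequences} The sequences \eqref{eq:seqQ} and \eqref{eq:seqK} are well defined, exact, and dual to each other.
\end{enumerate}
\end{thm}

\begin{proof}
Part \ref{it:perp} is in Lemma \ref{lem:triangular}, and \ref{it:perfect} follows from it by \ref{F:Keel}.

The classes in \ref{it:basis} span $\cK^d_n$ by Lemma \ref{lem:parity}. By \eqref{eq:count} and Lemma \ref{lem:triangular}, we have $\abs{\bK^d_n}=\dim\cK^d_n$, so they form a basis. A permutation $g\in S_n$ takes $\kappa_d^T$ to $\kappa_d^{g(T)}$. Since the pairing is $S_n$-invariant, $g$ permutes the dual basis of $\cQ_{d,n}$ in the same way. This proves \ref{it:basis} and \ref{it:rep}.

For \ref{it:sequences}, note that
\[
\bK^{d+1}_{n+1}=\bK^{d+1}_n\ \sqcup\ \{T\cup\{n+1\}:T\in\bK^d_n\}.
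\]
This divides the basis \ref{it:basis} of $\cK^{d+1}_{n+1}$ into two blocks, the first of which is empty if $d=n-3$. By Lemma \ref{lem:pushpull}, $\pi^*$ takes the basis of $\cK^{d+1}_n$ bijectively to the first block, while $\pi_*$ kills the first block and takes the second bijectively to the basis of $\cK^d_n$. So \eqref{eq:seqK} is well defined and exact.

By the projection formula, the maps $\pi^*:\cA_{d,n}\to\cA_{d+1,n+1}$ and $\pi_*:\cA_{d+1,n+1}\to\cA_{d+1,n}$ are adjoint to $\pi_*:\cA^{d+1}_{n+1}\to\cA^d_n$ and $\pi^*:\cA^{d+1}_n\to\cA^{d+1}_{n+1}$. The latter maps respect the subspaces $\cK$, so the former respect the subspaces $\cV=\cK^\perp$. They therefore induce the sequence \eqref{eq:seqQ}. By \ref{it:perfect} it is the dual of \eqref{eq:seqK}, and hence it is exact.
\end{proof}

\end{document}
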